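# Square lattice self-avoiding walks and optimal biased approximants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biased differential approximants estimate critical exponents from a power series with known critical point $x_c$, but they carry no error bound. We replace them by a least-squares fit in a conformal variable. We prove that its worst-case error is asymptotically the smallest possible for any method using the same coefficients, constant included. This holds simultaneously for the leading exponent, every fitted confluent exponent and, if it is unknown, $x_c$. The error decays as a power of the series length $N$ when the singular expansion holds in a sector, and as $e^{-c\sqrt N}$, up to a power of $N$, when the expansion converges. On the simplest of these function classes, homogeneous differential approximants have infinite worst-case error. We also determine exactly what biasing gains, and answer Jensen's question on recovering $x_c$ from a known exponent. The application to self-avoiding walks assumes their conjectured scaling form. No new numerical estimates are reported.

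**Keywords:** self-avoiding walks, critical exponents, series analysis, optimal recovery

## 1. Introduction

Let $c_n$ count the $n$-step self-avoiding walks (SAW) from the origin of the square lattice. Let $x_c$ be the radius of convergence of $F(x)=\sum c_nx^n$, and put $t=1-x/x_c$. The expected critical behaviour is

$$F(x)=A_1t^{-\gamma}+A_2t^{1-\gamma}+A_3+A_4t^{\Delta-\gamma}+O(t^{2-\gamma}),\tag{1}$$

with $\gamma=43/32$ and $\Delta=3/2$ [2, 3]. A recent preprint establishes the size exponent $3/4$ on the honeycomb lattice [4]. On the square lattice the evidence for the predicted exponents remains numerical.

Jensen [1] modified differential approximants [5] by forcing a singularity of prescribed order at the accurately known $x_c$ [6]. He obtained $\gamma=1.3437500(3)$, and the method has been used since [7]. His analysis leaves three problems. The error bars describe the scatter among approximants and are not bounds. The confluent exponent $\Delta$ is poorly determined. Finally, he asks whether the procedure can be reversed to improve $x_c$ when the exponent is known.

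Several earlier lines of work are relevant. Convergence theorems for differential approximants under global assumptions on the function are discussed in [8]. Baker and Hunter [9] gave a transform for confluent exponents, and Efrem [10] studies convergence rates of linear least-squares fits to asymptotic forms. Conformal maps are an old tool in series analysis [11], and square-summability of the mapped coefficients is a standard constraint in hadron physics [12].

The closest rigorous work is that of Costin and Dunne [13]. They prove that re-expansion in a uniformising variable optimally recovers the value of a function at an interior point of a known Riemann surface. We take from them the idea of mapping many sheets around a branch point into one disc. The linear projection argument below is classical in optimal recovery [14].

Our problem is nonlinear, since the exponents are unknown and the surface itself moves with $x_c$. Section 2 defines the method. Section 3 proves its optimality (Theorem 2) and quantifies biasing and its reversal (Theorem 6). To our knowledge, neither sharp result was previously available.

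## 2. Mapped least-squares approximants

Write $t=e^{-s}$. For $1\le\theta\le\infty$, a *chart of opening $\theta$* is a function

$$s(z)=\begin{cases}-\theta\log(1-z)+\psi(z),&\theta<\infty,\\ \kappa z/(1-z)+\psi(z),&\theta=\infty,\ \kappa>0.\end{cases}$$

Here $\psi$ is analytic near the closed unit disc, has real coefficients and vanishes at $0$. We require $s'(z)\ne0$ for $|z|\le1$, $z\neq1$. Then $x=x_c(1-e^{-s(z)})$ maps $[0,1)$ diffeomorphically onto $[0,x_c)$. Define

$$w(g)=\theta g-\tfrac12\quad(\theta<\infty),\qquad w(g)=\sqrt{\kappa g}\quad(\theta=\infty).$$

Fix a chart, an integer $J\ge1$ and a real number $\beta$. The parameter

$$p=(x_c,A_1,\dots,A_J,\lambda_1,\dots,\lambda_J)$$

ranges over a compact box $\mathcal P$. Throughout the box we require

$$x_c>0,\qquad A_j\ne0,\qquad \lambda_1<0,\qquad \lambda_1<\dots<\lambda_J<\beta,\qquad w(\beta-\lambda_J)>0.$$

A coordinate is *known* if its interval is a single point. The amplitudes are always unknown. A point is *interior* if each unknown coordinate is interior to its interval.

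For $M>0$, let $\mathcal F(p,M)$ consist of the real power series $F=\sum c_nx^n$ such that

$$F\big(x_c(1-e^{-s(z)})\big)=\sum_{j=1}^JA_je^{-\lambda_js(z)}+e^{-\beta s(z)}h(z),\qquad \|h\|^2=\sum_{n\ge0}h_n^2\le M^2.\tag{2}$$

The series $F$ determines $p$. Indeed, $|h(r)|\le M(1-r^2)^{-1/2}$, so the last term of (2) is $o(t^{\lambda_J})$ as $r\uparrow1$. Thus $x_c$ is the first positive singularity of $F$, and the sum is the beginning of its asymptotic expansion there.

These classes cover the usual hypotheses of singularity analysis. No assumption is needed about other singularities, such as the one expected at $-x_c$.

**Proposition 1.** *Let $F$ have real coefficients and be analytic in $|x|<x_c$. Suppose it continues to the sector $|t|<t_0$, $|\arg t|<\theta\pi/2$ on the Riemann surface of $\log t$, and that there*

$$F=\sum_{j=1}^JA_jt^{\lambda_j}+O(|t|^{\beta_*}),\qquad\beta_*>\lambda_J.$$

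*Then (2) holds for some $M$, with a chart depending only on $\theta$ and $t_0$. One may take $\beta=\beta_*$ if $\theta=\infty$, and any $\beta<\beta_*+1/(2\theta)$ otherwise.*

*Proof.* For small $\kappa>0$ put $a=1-\kappa$ and $s=-\frac14\log(1-az)+k(z)$, where

$$k=\theta\log\frac{1-az}{1-z}\quad(\theta<\infty),\qquad k=\frac{\kappa z}{1-z}\quad(\theta=\infty).$$

Let $\varphi=\arg(1-z)$, so $|\varphi|<\pi/2$. The argument $\varphi_a$ of $1-az$ lies between $0$ and $\varphi$.

For finite $\theta$, the only zero of $s'$ is $1+4\theta\kappa/a>1$. For $\theta=\infty$, the two terms of $s'$ have arguments $-\varphi_a$ and $-2\varphi$. These differ by less than $\pi$, so the terms cannot cancel. Hence $s$ is a chart.

On the disc, $\operatorname{Re}k\ge-C\kappa$. For finite $\theta$ we also have $|\operatorname{Im}s|=|\theta\varphi-(\theta-\frac14)\varphi_a|<\theta\pi/2$. Where $|1-z|\ge\sqrt\kappa$ we have $k=O(\sqrt\kappa)$, and elsewhere $|1-az|<2\sqrt\kappa$. For small $\kappa$ the image of the disc therefore lies in

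$$\{\operatorname{Re}s>-\tfrac14,\ |\operatorname{Im}s|<\tfrac\pi4\}\ \cup\ \{\operatorname{Re}s>1+|\log t_0|,\ |\operatorname{Im}s|<\tfrac{\theta\pi}2\}.$$

On the closure of the first set, $|1-e^{-s}|<1$. The second set lies in the given sector. So $(F-\sum A_jt^{\lambda_j})t^{-\beta_*}$ is a bounded analytic function of $z$. For finite $\theta$, the factor $t^{\beta_*-\beta}$ has square-summable coefficients when $\theta(\beta-\beta_*)<1/2$. ∎

An absolutely convergent expansion $\sum_{j\ge1}A_jt^{\lambda_j}$ with increasing real exponents satisfies the hypothesis with $\theta=\infty$. This includes regular singular points with real exponents and no logarithms, the local behaviour that differential approximants are designed to model.

Write $[f]_N\in\mathbb R^{N+1}$ for the Taylor coefficients of $f(z)$ through order $N$. For a trial parameter $p'$, define

$$R_N(p')=\Big[e^{\beta s}\Big(F\big(x_c'(1-e^{-s})\big)-\sum_jA_j'e^{-\lambda_j's}\Big)\Big]_N .\tag{3}$$

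This vector depends on $F$ only through $c_0,\dots,c_N$. For fixed $p'$ the dependence is an affine bijection, because $s(0)=0$ and $s'(0)\ne0$.

The *mapped least-squares approximant* is any $\hat p\in\mathcal P$ minimising the Euclidean norm $\|R_N\|$. It is *biased* if $x_c$ is known. Its definition does not involve $M$.

Given $M$, the method also provides a rigorous error region at every $N$. The set $\{p'\in\mathcal P:\|R_N(p')\|\le M\}$ is exactly the set of parameters compatible with the data: for each of its points, take $h$ to be the polynomial with coefficients $R_N(p')$.

## 3. Analysis and Results

### 3.1 The optimal error

Fix an interior point $p$, and set

$$g_j=\beta-\lambda_j\quad(1\le j\le J),\qquad g_0=g_1+1,\qquad w_j=w(g_j).$$

The index $0$ refers to the critical point. Put $m_0=1$ if $x_c$ is unknown and $m_0=0$ otherwise. For $j\ge1$, put $m_j=2$ if $\lambda_j$ is unknown and $m_j=1$ otherwise. Define

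$$\Pi_j=\prod_{0\le i\le J,\ i\ne j}\left|\frac{w_i+w_j}{w_i-w_j}\right|^{m_i},\qquad 
\Lambda_N(g)=\begin{cases}\dfrac{e^{g\psi(1)}N^{\theta g-1/2}}{\Gamma(\theta g)\sqrt{2\theta g-1}},&\theta<\infty,\\[3mm] \dfrac{e^{g(\psi(1)-\kappa/2)}e^{2\sqrt{\kappa gN}}}{\sqrt{8\pi N}},&\theta=\infty.\end{cases}$$

With a dot denoting $d/dg$, let

$$\varepsilon_j=\frac{2w_j}{\dot w(g_j)}\,\frac{M\,\Pi_j}{|A_j|\,\Lambda_N(g_j)}\quad(j\ge1),\qquad \varepsilon_0=\frac{M\,\Pi_0}{|\lambda_1A_1|\,\Lambda_N(g_0)}.\tag{4}$$

**Theorem 2.** *As $N\to\infty$, the following hold for each unknown coordinate among $x_c,\lambda_1,\dots,\lambda_J$.*

*(i) Uniformly over $F\in\mathcal F(p,M)$,*

$$|\hat\lambda_j-\lambda_j|\le(1+o(1))\varepsilon_j,\qquad|\log(\hat x_c/x_c)|\le(1+o(1))\varepsilon_0.$$

*(ii) There are $p_N\to p$ and two series, one in $\mathcal F(p,M)$ and one in $\mathcal F(p_N,M)$, with identical $c_0,\dots,c_N$. Their values of $\lambda_j$ (or of $\log x_c$, for $j=0$) differ by $(2-o(1))\varepsilon_j$. Evaluating (4) at $p_N$ changes it by a factor $1+o(1)$.*

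Every method gives the same answer for the two series in (ii). It therefore errs by at least $(1-o(1))\varepsilon_j$ on one of them, and (i) cannot be improved.

The proof first identifies the limiting geometry of the coefficient vectors. It then linearises the residual and shows that all compatible parameters lie in the linear regime.

### 3.2 The coefficient vectors

Write $e^{gs(z)}=\sum e_n(g)z^n$. Let $\tau_N=N$ for finite $\theta$ and $\tau_N=\sqrt N$ for $\theta=\infty$. Put

$$\sigma_N(g)=e_N(g)\sqrt{\tau_N},\qquad\Phi_N(g)=[e^{gs}]_N/\sigma_N(g).$$

**Lemma 3.** *Let $I\subset(0,\infty)$ be a compact interval on which $w>0$. Uniformly for $g,g'$ in a complex neighbourhood of $I$,*

$$\sigma_N(g)\sim\sqrt{2w(g)}\,\Lambda_N(g),\qquad \Phi_N(g)\cdot\Phi_N(g')\to\frac1{w(g)+w(g')},\tag{5}$$

*where the product is bilinear.*

*Proof.* Let $\ell_n(g)$ be the coefficients obtained when $\psi=0$. For finite $\theta$, Stirling's formula gives $\ell_n\sim n^{\theta g-1}/\Gamma(\theta g)$. For $\theta=\infty$, $\ell_n$ is the Laguerre polynomial $L_n^{(-1)}(-\kappa g)$. Perron's formula [15, Theorem 8.22.3] gives

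$$\ell_n(g)\sim\frac{(\kappa g)^{1/4}e^{-\kappa g/2}}{2\sqrt\pi}\,n^{-3/4}e^{2\sqrt{\kappa gn}},$$

uniformly on compact subsets of $\mathbb C\setminus(-\infty,0]$.

In both cases $\ell_{n-k}/\ell_n\to1$ for fixed $k$, and $|\ell_{n-k}/\ell_n|\le C(1+k)$ for $0\le k\le n$ and large $n$. The coefficients of $e^{g\psi}$ decay geometrically, uniformly in $g$. Dominated convergence in the convolution gives $e_n(g)\sim e^{g\psi(1)}\ell_n(g)$. This proves the first assertion.

For the second, write $W=w(g)+w(g')$, so $\operatorname{Re}W>0$. Comparison with integrals gives

$$\sum_{n=1}^N n^{W-1}\sim\frac{N^W}{W},\qquad\sum_{n=1}^Nn^{-3/2}e^{2W\sqrt n}\sim\frac{e^{2W\sqrt N}}{WN}.$$

In each case the sum of the moduli has the same order as the main term. The relative errors $o(1)$ in $e_n(g)e_n(g')$ are therefore negligible, and (5) follows. ∎

The limit in (5) equals $\int_0^\infty e^{-w(g)y}e^{-w(g')y}\,dy$. By Cauchy's formula we may differentiate (5) in $g$ and $g'$. Consequently $\Phi_N,\dot\Phi_N,\ddot\Phi_N$ are bounded on $I$.

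Let $B_N$ be the matrix with the following columns:

- $\Phi_N(g_j)$ for $1\le j\le J$;
- $\dot\Phi_N(g_j)$ for each unknown $\lambda_j$;
- $\Phi_N(g_0)$ if $x_c$ is unknown.

Its Gram matrix converges to that of the corresponding functions $e^{-w_jy}$, $-\dot w(g_j)ye^{-w_jy}$ and $e^{-w_0y}$ in $L^2(0,\infty)$. These are linearly independent, so for large $N$

$$\|B_N\xi\|\ge c|\xi|.\tag{6}$$

We need the distance from a column to the span of the others, which is a classical Müntz-type computation. Put $b_i(v)=(v-w_i)/(v+w_i)$. For $m_j\ge1$, let $u_j$ be the function with Laplace transform

$$\tilde u_j(v)=\frac{\sqrt{2w_j}}{v+w_j}\,b_j(v)^{m_j-1}\prod_{i\ne j}b_i(v)^{m_i}.\tag{7}$$

Partial fractions show that $u_j$ lies in the span of the $y^ke^{-w_iy}$, $k<m_i$. It has norm one because $|b_i|=1$ on the imaginary axis. The zeros in (7) make it orthogonal to all these functions except $y^{m_j-1}e^{-w_jy}$. Its inner product with that function has modulus $(2w_j)^{1/2-m_j}/\Pi_j$.

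The distances for the columns $\dot\Phi_N(g_j)$ and $\Phi_N(g_0)$ therefore converge to

$$d_j=\frac{\dot w(g_j)}{(2w_j)^{3/2}\,\Pi_j},\qquad d_0=\frac1{(2w_0)^{1/2}\,\Pi_0}.\tag{8}$$

### 3.3 Linearisation

Put $a_j=A_j\sigma_N(g_j)$ for $j\ge1$, and $a_0=\lambda_1A_1\sigma_N(g_0)$. For $p'\in\mathcal P$, write $x_c'=x_ce^\eta$ and $g_j'=\beta-\lambda_j'$. Introduce the coordinates

$$\alpha_j=A_j'\sigma_N(g_j')-a_j,\qquad\delta_j=a_j(g_j'-g_j),\qquad\delta_0=a_0\eta .$$

Let $\xi=\xi_N(p')$ collect the $\alpha_j$ and those $\delta_j$ that belong to unknown parameters, in the order of the columns of $B_N$.

Set $\rho_N=CN^\theta$ for finite $\theta$ and $\rho_N=CNe^{2\sqrt{\kappa N}}$ for $\theta=\infty$, with $C$ sufficiently large. Since $g_1>0$ and $w_1>0$, Lemma 3 gives

$$\rho_{N+1}=o(\sigma_N(g_0)).\tag{9}$$

**Lemma 4.** *For $F\in\mathcal F(p,M)$ and $|\eta|\rho_N\le1$, uniformly,*

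$$R_N(p')=[h]_N-B_N\xi+O\Big(\big(|\lambda'-\lambda|+|\eta|\rho_N+o(1)\big)(M+|\xi|)\Big).\tag{10}$$

*Proof.* Put $V(p)=\sum_jA_j[e^{g_js}]_N$. Changing the trial critical point replaces $F(x)$ by $F(e^\eta x)$. On truncated series this operation is $\exp(\eta\,x\,d/dx)$.

Since $x\,d/dx=(e^s-1)\,d/ds$, the generator acts on the vectors in (3) as the truncation of

$$\mathcal Df=(e^s-1)\Big(\frac{f'(z)}{s'(z)}-\beta f\Big).$$

Thus, with $T=e^{\eta\mathcal D}$, we have the exact identity

$$R_N(p')=T\big(V(p)+[h]_N\big)-V(p').\tag{11}$$

We claim that $\|\mathcal D\|\le\rho_N$. Write

$$\mathcal D=\frac{e^s-1}{zs'}\,z\frac d{dz}-\beta(e^s-1).$$

The operator $z\,d/dz$ has norm $N$. Multiplication by a series has norm at most the sum of the moduli of its coefficients through order $N$.

For finite $\theta$, $1/s'$ is $1-z$ times a function analytic on the closed disc. The two multipliers then have norms $O(N^{\theta-1})$ and $O(N^\theta)$. For $\theta=\infty$, $1/s'$ is analytic on the closed disc, and both norms are $O(e^{2\sqrt{\kappa N}})$ by the asymptotics of $e_n(1)$. This proves the claim.

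The exponential series now gives

$$\|(T-1)[h]_N\|\le2|\eta|\rho_NM,\qquad \|(T-1-\eta\mathcal D)V(p)\|\le|\eta|\rho_N\|\eta\mathcal DV(p)\|.$$

Moreover,

$$\eta\mathcal DV(p)=\eta\sum_j\lambda_jA_j\big[e^{g_js}-e^{(g_j+1)s}\big]_N=-\delta_0\Phi_N(g_0)+o(1)|\delta_0|,$$

because $\sigma_N(g)=o(\sigma_N(g_0))$ for each $g<g_0$ that occurs. Finally,

$$\begin{aligned}V(p')-V(p)&=\sum_j\Big(\alpha_j\Phi_N(g_j')+a_j\big(\Phi_N(g_j')-\Phi_N(g_j)\big)\Big)\\&=\sum_j\big(\alpha_j\Phi_N(g_j)+\delta_j\dot\Phi_N(g_j)\big)+O(|\lambda'-\lambda||\xi|).\end{aligned}$$

Substitution in (11) proves (10). ∎

**Lemma 5.** *The following hold for large $N$, uniformly over $F\in\mathcal F(p,M)$.*

*(a) If $p'\in\mathcal P$ and $\|R_N(p')\|\le M$, then $\xi_N(p')=O(1)$.*

*(b) Every $\xi$ in a fixed bounded set equals $\xi_N(p')$ for some $p'\in\mathcal P$. For such points, $p'\to p$ and*

$$R_N(p')=[h]_N-B_N\xi+o(1).\tag{12}$$

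*Proof.* For (b), solve the defining equations for $p'$. They give $g_j'-g_j=O(1/\sigma_N(g_j))$, and (9) gives $|\eta|\rho_N\to0$. The explicit form of $\Lambda_N$ then shows that $\sigma_N(g_j')/\sigma_N(g_j)\to1$, whence $A_j'\to A_j$. Since $p$ is interior, $p'\in\mathcal P$. Now (12) follows from (10).

For (a), let $\omega_N$ be the supremum of $|p'-p|$ over all $F\in\mathcal F(p,M)$ and all $p'\in\mathcal P$ with $\|R_N(p')\|\le M$. We first show that $\omega_N\to0$.

Otherwise, along a subsequence, such points converge to some $p''\ne p$ and the remainders $h$ converge coefficientwise. Let $F\in\mathcal F(p,M)$ be the limiting series. Since $\|R_n\|\le\|R_N\|$ for $n\le N$, continuity gives $\|R_n(p'')\|\le M$ for every $n$. Thus $F\in\mathcal F(p'',M)$, contradicting the uniqueness of its parameter.

Next, by (6) and (10), there are $c_1,C_1>0$ such that for all large $n$,

$$\|R_n(p')\|\le M,\quad|\lambda'-\lambda|\le c_1,\quad|\eta|\rho_n\le c_1\quad\Longrightarrow\quad|\xi_n(p')|\le C_1.\tag{13}$$

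The conclusion gives $|\eta|\le C_1/|\lambda_1A_1\sigma_n(g_0)|$. By (9), this implies $|\eta|\rho_{n+1}\le c_1$ once $n\ge n_0$, for a fixed $n_0$.

Take $N\ge n_0$ so large that $\omega_N$ guarantees the last two hypotheses of (13) at $n=n_0$. The first hypothesis holds for all $n\le N$. Induction from $n_0$ to $N$ proves (a). ∎

### 3.4 Proof of Theorem 2

Let $\xi^*$ minimise $\|[h]_N-B_N\xi\|$. Then $B_N\xi^*$ is an orthogonal projection of $[h]_N$, so $\|B_N\xi^*\|\le M$. By (6), $\xi^*$ is bounded, and by Lemma 5(b) it is attained in $\mathcal P$.

Since $\|R_N(\hat p)\|\le\|R_N(p)\|\le M$, Lemma 5(a) shows that $\hat\xi=\xi_N(\hat p)$ is bounded too. Minimality of $\hat p$ and (12) give

$$\|[h]_N-B_N\hat\xi\|^2\le\|[h]_N-B_N\xi^*\|^2+o(1).$$

Pythagoras' theorem and (6) then yield

$$\hat\xi=\xi^*+o(1).\tag{14}$$

The largest value of $|\delta_j|$ subject to $\|B_N\xi\|\le M$ is $M$ divided by the distance from the corresponding column to the span of the others. Hence $|\hat\delta_j|\le(1+o(1))M/d_j$. By (5) and (8),

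$$\frac{M}{|a_j|d_j}\sim\varepsilon_j,$$

which proves (i).

For (ii), fix $M'<M$. Choose $\xi$ with $\|B_N\xi\|=2M'$ and $|\delta_j|=(2+o(1))M'/d_j$, and let $p_N$ be the point supplied by Lemma 5(b). Define $F\in\mathcal F(p,M)$ by taking $h$ to be the polynomial with coefficient vector $\frac12B_N\xi$.

By (12), $\|R_N(p_N)\|=M'+o(1)\le M$. So some member of $\mathcal F(p_N,M)$ has the same coefficients $c_0,\dots,c_N$ as $F$. Letting $M'$ increase to $M$ sufficiently slowly gives the stated separation. The last assertion of (ii) follows from the estimates on $g_j'-g_j$ and $A_j'$ in the proof of Lemma 5(b). ∎

### 3.5 Biasing and its reversal

Write $\varepsilon_j^{u}$ for (4) when both $x_c$ and $\lambda_1$ are unknown. For $j\ge1$, write $\varepsilon_j^{b}$ for its value when $x_c$ is known and $\lambda_1$ is not. Write $\varepsilon_0^{b}$ for its value when $\lambda_1$ is known and $x_c$ is not. The status of the other exponents is kept fixed. Put

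$$G=\frac{w_0+w_1}{w_0-w_1}=\begin{cases}2g_1+1-1/\theta,&\theta<\infty,\\ \big(\sqrt{g_1+1}+\sqrt{g_1}\big)^2,&\theta=\infty,\end{cases}\qquad r=\frac{2\sqrt{w_0w_1}}{w_0+w_1}.$$

**Theorem 6.** *(i) Knowing $x_c$ improves the optimal error in $\lambda_1$ by the factor $G$. Knowing $\lambda_1$ improves the optimal error in $x_c$ by the same factor:*

$$\varepsilon_1^u/\varepsilon_1^b=\varepsilon_0^u/\varepsilon_0^b=G.$$

*For any other unknown exponent, $\varepsilon_j^u/\varepsilon_j^b=(w_0+w_j)/(w_0-w_j)$.*

*(ii) Suppose the approximant is biased at the inexact value $x_ce^\eta$, where $\eta=O(\varepsilon_0^b)$. Uniformly over $F\in\mathcal F(p,M)$,*

$$\frac{\hat\lambda_1-\lambda_1}{\varepsilon_1^b}=\pm\,r\,\frac{\eta}{\varepsilon_0^b}+\zeta_N+o(1),\tag{15}$$

*where the sign is fixed, $|\zeta_N|\le1$, and $\zeta_N$ does not depend on $\eta$.*

*Proof.* Part (i) follows from (4) by changing $m_0$ or $m_1$ by one.

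For (ii), $\delta_0=a_0\eta$ is bounded. Apply Lemma 4 with $A'=A$ and $\lambda'=\lambda$, in a box where $x_c$ is unknown. It shows that the data are those of a series with critical point exactly $x_ce^\eta$ and polynomial remainder

$$[h]_N-\delta_0\Phi_N(g_0)+o(1).$$

After rescaling $x$, we can apply (14) with the critical point known and a larger $M$. This gives

$$\hat\delta_1=\frac{\big([h]_N-\delta_0\Phi_N(g_0)\big)\cdot U_N}{d_1}+o(1).$$

Here $U_N$ is the unit vector in the column space of $B_N$ that is orthogonal to every column except $\dot\Phi_N(g_1)$, signed to have positive product with that column. The term $[h]_N\cdot U_N$ has modulus at most $M$ and supplies $\zeta_N$.

By convergence of the Gram matrices, $\Phi_N(g_0)\cdot U_N$ tends, up to a fixed sign, to (7) evaluated at $v=w_0$ with $j=1$, $m_0=0$ and $m_1=2$. This value is

$$\frac{\sqrt{2w_1}}{w_0+w_1}\,b_1(w_0)\prod_{i\ge2}b_i(w_0)^{m_i}=r\,d_0,$$

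where $d_0$ is computed with $\lambda_1$ known. Since $\varepsilon_0^b\sim M/(|a_0|d_0)$ and $\varepsilon_1^b\sim M/(|a_1|d_1)$, equation (15) follows. ∎

Thus a biasing value with relative error $o(\varepsilon_0^b)$ delivers the full benefit of the exact value.

The theorem also answers Jensen's question for these classes. A known leading exponent does improve the determination of $x_c$, by exactly the factor $G$, but it cannot improve the rate of convergence. His proposed procedure is to vary the biasing value until the exponent estimate is exact. By (15), for our approximant the crossing occurs at $|\eta|\le(1+o(1))\varepsilon_0^b/r$. This is within the factor $1/r$ of the optimum.

### 3.6 Comparison with differential approximants

A homogeneous differential approximant, biased or not, is a nonzero operator $L=\sum_{k=0}^KQ_k(x)(x\,d/dx)^k$ with $LF=O(x^{N+1})$. Let $D$ bound the degrees of the $Q_k$, including any biasing factors. Near-diagonal approximants have $N\approx(K+1)D$.

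**Proposition 7.** *Let $J=1$, $p=(x_c,A,-\gamma)$, $M>0$ and $N\ge D+2K$. For every $\lambda_*<0$ there is an $F\in\mathcal F(p,M)$ for which every such approximant has the exponent $\lambda_*$ at $x_c$.*

*Proof.* For $x_1>x_c$ put

$$F_*=A(1-x/x_c)^{\lambda_*}(1-x/x_1)^{-\gamma-\lambda_*}.$$

As $x_1\to x_c$, its coefficients tend to those of $At^{-\gamma}$. For $x_1$ close enough to $x_c$, some $F\in\mathcal F(p,M)$ therefore agrees with $F_*$ through order $N$.

Let $P=(1-x/x_c)(1-x/x_1)$. By induction, $P^kF_*^{-1}(x\,d/dx)^kF_*$ is a polynomial of degree at most $2k$. Hence $P^KF_*^{-1}LF_*$ is a polynomial of degree at most $D+2K$. It is also $O(x^{N+1})$, so it vanishes. Thus $LF_*=0$, and $\lambda_*$ is an exponent of $L$ at $x_c$. ∎

Letting $\lambda_*\to-\infty$ shows that the leading exponent of these approximants has infinite worst-case error at every such $N$. In practice one would reject these examples because of the nearby root $x_1$. Theorem 2 needs no rejection rule.

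### 3.7 The SAW generating function

Suppose (1) holds with the predicted exponents and nonzero amplitudes, in a sector as in Proposition 1. Take $J=4$, with $\lambda_3=0$ known and the other three exponents unknown. Then $\beta_*-\lambda_1=2$ and $\beta_*-\lambda_4=1/2$. For any $\epsilon>0$ and a suitable $\beta$, Proposition 1 and Theorem 2 give:

| Opening | Error in $\gamma$ | Error in $\Delta=\lambda_4-\lambda_1$ |
|---|---|---|
| $1\le\theta<\infty$ | $O(N^{-2\theta+\epsilon})$ | $O(N^{-\theta/2+\epsilon})$ |
| $\theta=\infty$ | $O(\sqrt N\,e^{-2\sqrt{2\kappa N}})$ | $O(\sqrt N\,e^{-\sqrt{2\kappa N}})$ |

In the last row, $G=5+2\sqrt6$, so biasing is worth about one decimal digit of $\gamma$. If further terms of the expansion are valid, including them increases the exponents in these rates. Under the analogous hypothesis, the theorems also apply to the three metric generating functions of [1], and so give convergent estimates of the size exponent $\nu$.

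## 4. Summary and Outlook

We have given a series-analysis method that determines the critical point and all fitted confluent exponents with the asymptotically least possible worst-case error. Given a bound on the remainder, it also provides a rigorous error region at each finite order. Biasing with the critical point and biasing with the leading exponent yield the same explicit gain $G$.

We have not proved that $\gamma=43/32$, and we have not added digits to Jensen's estimate. Expansion (1) remains a hypothesis for SAW, and no value of $M$ is known. Optimality is asymptotic and relative to a fixed chart and number of terms, so it does not decide which method performs best on the 79 known terms. Testing this calls for a chart that covers as much of the domain of analyticity as possible. A further theoretical problem is to let $J$ grow with $N$.
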